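# Sylvester's double-sum formula from Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sylvester's formula for the subresultants of two polynomials as double sums over their roots. When the polynomials acquire a common root, the double sums obey Pascal's rule. A degree count in one variable turns this into an induction on the index of the subresultant. The same induction covers the boundary case, in which the index equals the smaller of the two degrees.

## 1. The theorem

For finite sets $Y,Z$, put $R(Y,Z)=\prod_{y\in Y,\,z\in Z}(y-z)$. Empty products are $1$, and we omit the braces around singletons. Let $A$ and $B$ be disjoint sets of $m\ge0$ and $n\ge0$ indeterminates, and let
$$f(t)=R(t,A),\qquad g(t)=R(t,B).$$
Let $0\le d<\min\{m,n\}$, or let $d=\min\{m,n\}$ with $m\ne n$. Equivalently,
$$0\le d\le\min\{m,n\}\quad\text{and}\quad 2d<m+n. \tag{1}$$

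Write $h_k$ for the coefficient of $t^k$ in a polynomial $h(t)$. The *subresultant* $\operatorname{Sres}_d(f,g)$ is the determinant of order $m+n-2d$ with rows
$$\bigl(h_{m+n-d-1},\ \dots,\ h_{d+1},\ h(x)\bigr),\qquad h=\underbrace{t^{n-d-1}f,\ \dots,\ f}_{n-d},\ \ \underbrace{t^{m-d-1}g,\ \dots,\ g}_{m-d}. \tag{2}$$
Sylvester's *double sum* is
$$\operatorname{Sylv}^{p,q}(A,B;x)=\sum_{\substack{A'\subset A,\ B'\subset B\\ |A'|=p,\ |B'|=q}}R(x,A')\,R(x,B')\,\frac{R(A',B')\,R(A'',B'')}{R(A',A'')\,R(B',B'')},$$
where $A''=A\setminus A'$ and $B''=B\setminus B'$.

**Theorem (Sylvester).** *If $p,q\ge0$ and $d=p+q$ satisfies (1), then*
$$\operatorname{Sres}_d(f,g)=\frac{(-1)^{p(m-d)}}{\binom dp}\,\operatorname{Sylv}^{p,q}(A,B;x).$$

This is Theorem 1 of [3], with the same range and the same constant.

## 2. Earlier proofs and what is new

The formula is due to Sylvester [1]. The modern proofs follow four routes.

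- **Schur functions.** Lascoux and Pragacz [2] use multi-Schur functions and divided differences.
- **Matrix factorizations.** D'Andrea, Hong, Krick and Szanto [3] transform the subresultant into a block Vandermonde determinant. They then use two Laplace expansions and an average over choices of rows. In [4] they extend the method to all $(p,q)$.
- **Evaluation of $x$ at a root.** Roy and Szpirglas [5], followed by Krick and Szanto [6], use induction on the number of roots. They relate the value of each side at a root to a leading coefficient for a smaller pair of polynomials. Since $d$ stays fixed, the induction runs into the boundary case $d=\min\{m,n\}$, which needs its own proof. Krick and Szanto call the earlier proofs of that case "rather long". They derive it by further inductions from formulas for double sums outside the range (1).
- **Symmetric interpolation.** Krick, Szanto and Valdettaro [7] first prove the single-sum case $p=0$ by multivariate symmetric interpolation. They then reduce double sums to single sums with an Exchange Lemma, treating the boundary case separately. Roy and Szpirglas [8] develop a Hermite version for multiple roots.

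The simplest of these proofs appear to be those in [3], [5, 6] and [7]. The papers [4, 6, 7, 8] also prove further results, which we do not address. For the details of [1, 2, 5] we rely on the accounts in [4, 6].

**What is new** is the proof. We set a root of $f$ equal to a root of $g$, leave $x$ free, and induct on $d$ using the Pascal recurrence (5) below. To our knowledge, this proof has not appeared before. It is simpler in three respects.

1. It works directly with the two definitions. It uses no Vandermonde determinants, Laplace expansions, Schur functions or multivariate interpolation, and it does not pass through the single-sum formula.
2. The step $(m,n,d)\mapsto(m-1,n-1,d-1)$ preserves (1). There is therefore one induction and no separate boundary case. The base case is the product formula for the resultant.
3. There are no signs to track in the inductive step, and Pascal's rule accounts for the binomial coefficient.

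Setting two roots equal and counting degrees is a classical device. It gives the textbook proof of the product formula [9, Ch. IV, §8], and it is standard for supersymmetric polynomials [10]. The polynomiality of the double sums (see, for example, [8]) and the behaviour (6) of subresultants under a common factor are also known. We prove all of these facts as we need them.

## 3. The proof

We first absorb the sign. Reversing the arguments of $R(A',B')$ and $R(A',A'')$ multiplies each term of the double sum by $(-1)^{pq+p(m-p)}=(-1)^{p(m-d)}$. So, with
$$S_{p,q}(A,B)=\sum_{|A'|=p,\ |B'|=q}R(x,A')\,R(x,B')\,\frac{R(B',A')\,R(A'',B'')}{R(A'',A')\,R(B',B'')}, \tag{3}$$
the theorem says that
$$S_{p,q}(A,B)=\binom dp\operatorname{Sres}_d(f,g). \tag{4}$$
If $p=-1$ or $q=-1$, both sides are read as $0$.

We use induction on $d$. For $d=0$, (4) is the product formula $R(A,B)=\operatorname{Sres}_0(f,g)$ for the resultant. Its standard proof is recalled in the Appendix.

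Now let $d\ge1$ and fix $\alpha\in A$. We regard both sides of (4) as functions of $\alpha$ alone, over the field generated over $\mathbb Q$ by the other indeterminates. We show that they are polynomials of degree less than $n$ that agree at the $n$ points of $B$.

### Step 1. Both sides are polynomials in $\alpha$ of degree at most $n-d$

For the determinant this is immediate: $\alpha$ occurs only in the first $n-d$ rows, with degree at most $1$ in each.

The sum $S=S_{p,q}(A,B)$ has at most simple poles, located at the other elements $\gamma$ of $A$. Since $S$ is symmetric in $A$, the function $(\alpha-\gamma)S$ changes sign when $\alpha$ and $\gamma$ are swapped. It therefore vanishes at $\alpha=\gamma$. So $S$ has no poles, and it is a polynomial in $\alpha$.

The degree in $\alpha$ of a term of (3), numerator minus denominator, is
$$(n-q)-p=n-d\quad\text{if }\alpha\in A'',\qquad\qquad 1+q-(m-p)=d+1-m\quad\text{if }\alpha\in A'.$$
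By (1) we have $d+1-m\le n-d$. Hence $\deg_\alpha S\le n-d$.

### Step 2. The sum at a common root

Let $\beta\in B$, and put $\bar A=A\setminus\{\alpha\}$ and $\bar B=B\setminus\{\beta\}$. We claim that
$$S_{p,q}(A,B)\big|_{\alpha=\beta}=(x-\beta)\,\bigl(S_{p-1,q}(\bar A,\bar B)+S_{p,q-1}(\bar A,\bar B)\bigr). \tag{5}$$

No denominator in (3) vanishes at $\alpha=\beta$. The numerator of a term vanishes if $\alpha\in A'$ and $\beta\in B'$, or if $\alpha\in A''$ and $\beta\in B''$. In the remaining terms, the factors that involve $\alpha$ or $\beta$ are
$$(x-\alpha)\,\frac{R(B',\alpha)\,R(A'',\beta)}{R(A'',\alpha)\,R(B',\beta)}\qquad\text{if }\alpha\in A',\ \beta\in B'',$$
$$(x-\beta)\,\frac{R(\beta,A')\,R(\alpha,B'')}{R(\alpha,A')\,R(\beta,B'')}\qquad\text{if }\alpha\in A'',\ \beta\in B'.$$
At $\alpha=\beta$, both expressions become $x-\beta$. The other factors form the general term of $S_{p-1,q}(\bar A,\bar B)$ in the first case, and of $S_{p,q-1}(\bar A,\bar B)$ in the second. This proves (5).

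### Step 3. The determinant at a common root

Put $\bar f=R(t,\bar A)$ and $\bar g=R(t,\bar B)$. We claim that
$$\operatorname{Sres}_d(f,g)\big|_{\alpha=\beta}=(x-\beta)\operatorname{Sres}_{d-1}(\bar f,\bar g). \tag{6}$$

The two determinants have the same order. At $\alpha=\beta$ we have $f=(t-\beta)\bar f$ and $g=(t-\beta)\bar g$. So if a row on the right comes from the polynomial $h$, the same row on the left comes from $(t-\beta)h$. Here $\deg h\le N:=m+n-d-2$, and by (2) the two rows are, respectively,
$$\bigl(h_N,\ h_{N-1},\ \dots,\ h_d,\ h(x)\bigr),$$
$$\bigl(h_N,\ h_{N-1}-\beta h_N,\ \dots,\ h_d-\beta h_{d+1},\ (x-\beta)h(x)\bigr).$$
(If the order is $1$, only the last entry is present.) The second row is the first multiplied by a triangular matrix that does not depend on $h$ and has diagonal $1,\dots,1,x-\beta$. This proves (6).

### Conclusion

The triple $(m-1,n-1,d-1)$ satisfies (1). By (5), the induction hypothesis, Pascal's rule and (6),
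$$S_{p,q}(A,B)\big|_{\alpha=\beta}=\left[\binom{d-1}{p-1}+\binom{d-1}{p}\right](x-\beta)\operatorname{Sres}_{d-1}(\bar f,\bar g)=\binom dp\operatorname{Sres}_d(f,g)\big|_{\alpha=\beta}.$$
Thus the two sides of (4) agree at the $n$ points $\beta\in B$. By Step 1 they are polynomials in $\alpha$ of degree at most $n-d<n$, so they are equal. ∎

## Appendix. The product formula for the resultant

For completeness, we recall why $D=\operatorname{Sres}_0(f,g)$ equals $R(A,B)$.

Subtracting multiples of the other columns from the last one replaces $h(x)$ by $h_0$ in (2). So $D$ does not depend on $x$. Taking $x=\beta$ in (2) shows that $D$ vanishes when $\alpha=\beta$, because the last column is then zero. This holds for all $\alpha\in A$ and $\beta\in B$, so $R(A,B)$ divides $D$.

Since $D$ has degree at most $n$ in each $\alpha$ and at most $m$ in each $\beta$, the quotient is a constant. To find it, set $x$ and all the $\beta$ equal to $0$, so that $g=t^n$. Moving the last $m$ rows to the top gives a triangular matrix. Hence
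$$D=(-1)^{mn}f(0)^n=\prod_{\alpha\in A}\alpha^n,$$
which is also the value of $R(A,B)$. So the constant is $1$. ∎

## References

1. J. J. Sylvester, On a theory of the syzygetic relations of two rational integral functions, comprising an application to the theory of Sturm's functions, and that of the greatest algebraical common measure, *Philos. Trans. Roy. Soc. London* 143 (1853), 407–548.
2. A. Lascoux and P. Pragacz, Double Sylvester sums for subresultants and multi-Schur functions, *J. Symbolic Comput.* 35 (2003), 689–710.
3. C. D'Andrea, H. Hong, T. Krick and A. Szanto, An elementary proof of Sylvester's double sums for subresultants, *J. Symbolic Comput.* 42 (2007), 290–297. arXiv:math/0604418.
4. C. D'Andrea, H. Hong, T. Krick and A. Szanto, Sylvester's double sums: the general case, *J. Symbolic Comput.* 44 (2009), 1164–1175. arXiv:math/0701721.
5. M.-F. Roy and A. Szpirglas, Sylvester double sums and subresultants, *J. Symbolic Comput.* 46 (2011), 385–395.
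6. T. Krick and A. Szanto, Sylvester's double sums: an inductive proof of the general case, *J. Symbolic Comput.* 47 (2012), 942–953. arXiv:1106.4770.
7. T. Krick, A. Szanto and M. Valdettaro, Symmetric interpolation, Exchange Lemma and Sylvester sums, *Comm. Algebra* 45 (2017), 3231–3250. arXiv:1503.00607.
8. M.-F. Roy and A. Szpirglas, Sylvester double sums, subresultants and symmetric multivariate Hermite interpolation, *J. Symbolic Comput.* 96 (2020), 85–107. arXiv:1805.10609.
9. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
10. J. R. Stembridge, A characterization of supersymmetric polynomials, *J. Algebra* 95 (1985), 439–444.
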